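\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{definition}[lemma]{Definition}
\newenvironment{tbox}{\begin{tcolorbox}[colback=white,arc=0pt,boxrule=0.8pt]}{\end{tcolorbox}}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\fr}{\mathsf{frust}}
\newcommand{\Dis}{\mathsf{Dis}}

\title{Structural Balance in Graph Streams:\\ One Fingerprint and One Greedy Sweep}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
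A complete graph with positive and negative edges is \emph{balanced} if its vertices form two camps, with positive edges inside the camps and negative edges between them. Its \emph{frustration index} is the least number of signs that must change to make it balanced. Ashvinkumar, Assadi, Deng, Gao and Wang showed that one pass over the edges suffices $(i)$ to test balance with $O(\log n)$ bits, and $(ii)$ to find a partition within a factor $1+\eps$ of the frustration index in near-linear space and time, for fixed $\eps$.

We give short, self-contained proofs of both theorems, with better parameters. The tester checks one polynomial identity at one random point. The approximation algorithm guesses the camps of $O(1/\eps^2)$ vertices and then places all vertices greedily in a fixed order. It stores $O(n\log n/\eps^2)$ edges, chosen before the stream begins. A single argument covers every value of the frustration index. It needs no sparsifier, no additive approximation scheme and no classification of the vertices.
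\end{abstract}

\section{Introduction}

Structural balance theory~\cite{Hei46,CH56} models a society as a complete graph whose edges record friendship or hostility. The network is stable, or \emph{balanced}, when it splits into two mutually hostile camps of friends. Two algorithmic problems arise (see Section~\ref{sec:problems} for definitions).
\begin{itemize}
\item \textbf{Structural Balance Testing}: determine whether such a split exists.
\item \textbf{Frustration-minimizing Partition}: find a split that contradicts as few signs as possible.
\end{itemize}
The second problem is correlation clustering with two clusters, and it is NP-hard~\cite{GG06}.

Ashvinkumar, Assadi, Deng, Gao and Wang~\cite{AADGW23} studied both problems in the \textbf{graph streaming model}, where each edge is seen once, in arbitrary order, and memory is scarce. Their tester relies on a pseudorandom generator for quadratic polynomials. Their approximation scheme runs one algorithm for high frustration and another for low frustration, and compares the outputs with a cut sparsifier. Every earlier approximation scheme for this problem that we know of also separates these two cases. This paper asks: \emph{how little machinery do these theorems need?}

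\subsection{Our Contributions}

\paragraph{Structural balance testing.}
Theorem~1 of~\cite{AADGW23} gives a single-pass tester with $O(\log n)$ bits and one-sided error $1/100$. We obtain a smaller error in the same space.

\begin{result}[Informal statement of Theorem~\ref{thm:test}]\label{res:test}
Balance can be tested in one pass with $O(\log n)$ bits and one-sided error $1/(100n)$.
\end{result}

\paragraph{Frustration-minimizing partition.}
Theorem~2 of~\cite{AADGW23} finds a $(1+\eps)$-approximate partition in one pass, with probability at least $1-1/n$, using
\begin{equation}\label{eq:old}
O\Big(\frac{n\log^4(n/\eps)}{\eps^6}\Big)\text{ space}
\quad\text{and}\quad
O\Big(\frac{n^2\log^3 n}{\eps^2}+n\log n\cdot(1/\eps)^{O(\eps^{-4})}\Big)\text{ time.}
\end{equation}
Their Theorem~3 states the same time bound offline. The following implies both.

\begin{result}[Informal statement of Theorem~\ref{thm:main}]\label{res:main}
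With probability at least $1-1/n$, a $(1+\eps)$-approximate partition can be found in one pass, using $O(n\log n/\eps^2)$ space and $O(n^2\log n)+n\log^2 n\cdot2^{O(1/\eps^2)}$ time. Given random access to the signs, the first term of the running time disappears.
\end{result}

Beyond elementary algebra and probability, the proofs use only Bertrand's postulate and Bernstein's inequality. We do not revisit the lower bounds of~\cite{AADGW23}.

\subsection{Our Techniques}

\paragraph{Structural balance testing.}
Put ones on the diagonal of the sign matrix. The graph is balanced exactly when this matrix is the outer product of its first column with itself. We compare the two matrices by polynomial fingerprints.

\paragraph{Frustration-minimizing partition.}
Imagine starting from an optimal partition and overwriting it, one vertex at a time, with the best response to the current state. The frustration never increases. The best response of a vertex depends on two sums. The sum over \emph{earlier} vertices involves only choices that we have already made. The sum over \emph{later} vertices involves only the original optimum, so a single guessed sample estimates it for the whole sweep.

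To estimate the sums, we cut the vertex order into $O(1/\eps^2)$ intervals and let random pivots stand for each interval. Let $L$ be the total estimation error at the vertices that change camp, and let $D$ be the set of these vertices. The sweep loses at most $L$. A vertex with few frustrated edges receives nearly unanimous votes from the pivots, so its estimate has small variance. This bounds $L$ in terms of $|D|$. Conversely, two partitions of a complete graph that are far apart cannot both be good, which bounds $|D|$ in terms of $L$. For an accuracy parameter $\delta$, the bounds read
\[
\E L\le 2\delta\,\OPT+3\delta n\,\E|D|
\qquad\text{and}\qquad
n|D|\le 12\,\OPT+6L .
\]
Together they give $\E L=O(\delta)\OPT$, however large or small $\OPT$ is. A uniform sample of edges then picks out a good guess.

\subsection{Related Work}

Fingerprinting is classical~\cite{Fre77,KR87}, and it has been used to check matrix products in streams~\cite{CMT10}. Closest to our tester is the bilinear sketch of Ahn, Cormode, Guha, McGregor and Wirth~\cite{ACGMW15}, which compares the input matrix with the matrix of a given clustering.

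Giotis and Guruswami~\cite{GG06} gave an approximation scheme for any fixed number of clusters. Ahn et al.~\cite{ACGMW15} emulated its two-cluster case in one pass, using $\ell_1$ sketches, and~\cite{AADGW23} also builds on it. Karpinski and Schudy~\cite{KS09} achieved offline time $O(n^2)+2^{O(1/\eps^2)}$ for two clusters, so neither near-linear time nor the exponent $1/\eps^2$ is new here. Their algorithm branches on the size of the optimum. When the optimum is small, it runs two greedy rounds and isolates the undecided vertices. In both branches it calls the additive scheme of Mathieu and Schudy~\cite{MS08} as a black box. Ailon and Karnin~\cite{AK12} gave a scheme that, for two clusters, makes $O(n\log n/\eps^{14})$ queries in time $n^{O(1/\eps^{14})}$, again with two cases.

Several of our ideas come from earlier work. Guessing the optimum on a sample is due to~\cite{AKK95,Fer96}. Overwriting an optimum block by block is due to Goldreich, Goldwasser and Ron~\cite{GGR98}, who make a new guess for each block. Mathieu and Schudy~\cite{MS08} analyze a random-order greedy algorithm with one guess, by a martingale built on a fractional ``fictitious'' cut. Yaroslavtsev~\cite{Yar14} accelerates it by sampling the vertices already placed. These guarantees, like the recent sampling theorem of Bender and Krauthgamer~\cite{BK26}, have additive error $\eps n^2$. Charging the misplaced vertices to the optimum is central to~\cite{GG06,KS09}. Using one sample to enumerate and another to verify appears in~\cite{GGR98,AK12}. Our Lemma~\ref{lem:eval} is a relative regret approximation in the sense of Ailon and Begleiter~\cite{AB12}, proved by the union bound familiar from cut sampling~\cite{Kar99}.

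What we add is the fixed-order sweep with pivots in each interval, and the pair of inequalities above, which yield a multiplicative guarantee directly.

\section{Preliminaries}

\paragraph{Notation.}
The vertex set is $V=\{0,\dots,n-1\}$ with $n\ge2$. A complete signed graph $G$ is given by a symmetric matrix $A$, where $A_{uv}\in\{\pm1\}$ is the sign of the edge $\{u,v\}$ and $A_{vv}=0$. A partition into two camps, one of which may be empty, is a vector $x\in\{\pm1\}^V$. A word has $O(\log(n/\eps))$ bits.

\subsection{Problem Definition}\label{sec:problems}

\begin{definition}[Frustration]
A partition $x$ \emph{frustrates} the edge $\{u,v\}$ if $A_{uv}\ne x_ux_v$. The number of such edges is $\fr(x)$, and the \emph{frustration index} is $\OPT=\min_x\fr(x)$.
\end{definition}

We fix an optimal partition $x^*$ and write $\Dis(v)$ for the number of edges at $v$ that it frustrates. Thus $\sum_v\Dis(v)=2\,\OPT$.

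\begin{problem}[Structural Balance Testing]
Decide whether $G$ is balanced, that is, whether $\OPT=0$.
\end{problem}

\begin{problem}[Frustration-minimizing Partition]
Find a partition $x$ that minimizes $\fr(x)$.
\end{problem}

\begin{observation}\label{obs:basic}
Let $x$ and $y$ be partitions.
\begin{enumerate}
\item[(a)] Negating $x_v$ changes $\fr(x)$ by $x_v(Ax)_v$.
\item[(b)] If $x$ and $y$ differ in $d$ coordinates, then exactly $d(n-d)$ edges are frustrated by one of them and not by the other. In particular, $d(n-d)\le\fr(x)+\fr(y)$.
\end{enumerate}
\end{observation}
\begin{proof}
Negating a set of coordinates toggles the status of exactly the edges leaving that set. This gives (b). Toggling $\{u,v\}$ changes $\fr(x)$ by $A_{uv}x_ux_v$, which gives (a).
\end{proof}

\section{Balance Testing with One Fingerprint}

\begin{theorem}[Formalization of Result~\ref{res:test}]\label{thm:test}
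There is a randomized single-pass algorithm with $O(\log n)$ bits of space such that:
\begin{itemize}
\item on a balanced graph, it answers \textsc{Balanced} with probability $1$;
\item on any other graph, it answers \textsc{NotBalanced} with probability at least $1-\frac1{100n}$.
\end{itemize}
\end{theorem}

Let $M=A+I$. For an odd prime $p$, define two polynomials over $\F_p$:
\[
P(X)=\sum_{u,v\in V}M_{uv}X^{u+nv},\qquad Q(X)=\sum_{u\in V}M_{u0}X^u .
\]

\begin{lemma}\label{lem:identity}
$G$ is balanced if and only if $P(X)=Q(X)Q(X^n)$.
\end{lemma}
\begin{proof}
The exponents $u+nv$ are distinct, and $1\ne-1$ in $\F_p$. So the identity says that $M_{uv}=M_{u0}M_{v0}$ for all $u,v$. If it holds, the partition $x_u=M_{u0}$ frustrates no edge. Conversely, if some $x$ frustrates no edge, then $M_{uv}=x_ux_v=(x_ux_0)(x_vx_0)=M_{u0}M_{v0}$ for all $u,v$.
\end{proof}

\begin{tbox}
\textbf{The balance tester.}
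\begin{enumerate}
\item Let $\ell=\lceil\log_2(100n^3)\rceil$. Find a prime $p$ with $2^\ell<p<2^{\ell+1}$, and draw $r$ uniformly from $\{0,\dots,2^\ell-1\}$. All arithmetic below is modulo $p$.
\item Set $\alpha=\sum_{v\in V}r^{(n+1)v}$ and $\beta=\gamma=1$.
\item When an edge $\{u,v\}$ with $u<v$ arrives, add $A_{uv}(r^{u+nv}+r^{v+nu})$ to $\alpha$. If $u=0$, also add $A_{uv}r^v$ to $\beta$ and $A_{uv}r^{nv}$ to $\gamma$.
\item Answer \textsc{Balanced} if $\alpha=\beta\gamma$, and \textsc{NotBalanced} otherwise.
\end{enumerate}
\end{tbox}

\paragraph{Analysis of the space complexity.}
The prime exists by Bertrand's postulate. Finding it by trial division, and computing powers by repeated squaring, takes a constant number of $O(\log n)$-bit registers.

\paragraph{Analysis of correctness.}
At the end of the stream, $(\alpha,\beta,\gamma)=(P(r),Q(r),Q(r^n))$. By Lemma~\ref{lem:identity}, a balanced graph is always accepted. For any other graph, $P(X)-Q(X)Q(X^n)$ is a nonzero polynomial of degree less than $n^2$, so $r$ is a root with probability at most $n^2/2^\ell\le1/(100n)$. This proves Theorem~\ref{thm:test}.

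\section{Frustration-minimizing Partition with One Sweep}

\begin{theorem}[Formalization of Result~\ref{res:main}]\label{thm:main}
There is a randomized algorithm that, given a complete signed graph and $\eps\in(0,1)$, returns with probability at least $1-1/n$ a partition $x$ with
\[
\fr(x)\le(1+\eps)\,\OPT .
\]
It reads the signs of $O(n\log n/\eps^2)$ edges, chosen independently of the signs. It uses $O(n\log n/\eps^2)$ words of space and $n\log^2n\cdot2^{O(1/\eps^2)}$ time. It can be run in a single pass over a stream, at an extra cost of $O(\log n)$ time per arriving edge.
\end{theorem}

Throughout this section, $\delta=\eps/200$. Section~\ref{sec:eval} shows how to compare candidate partitions, Section~\ref{sec:sweep} constructs a short list that contains a good one, and Section~\ref{sec:together} combines the two.

\subsection{Comparing Partitions}\label{sec:eval}

Draw $m=\lceil15n\ln n/\delta^2\rceil$ edges uniformly and independently. Let $F(x)$ be $\binom n2/m$ times the number of draws that $x$ frustrates. When $\fr(x)$ is small, $F(x)$ need not approximate it well. However, $F$ approximates \emph{differences} of frustrations, and that is enough.

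\begin{lemma}\label{lem:eval}
With probability at least $1-\frac1{2n}$, all partitions $x,z$ with $F(x)\le F(z)$ satisfy $\fr(x)\le(1+5\delta)\fr(z)$.
\end{lemma}
\begin{proof}
We show that, with the stated probability, every $x$ satisfies
\begin{equation}\label{eq:diff}
\big|\big(F(x)-F(x^*)\big)-\big(\fr(x)-\OPT\big)\big|\le\delta\,d(n-d),
\end{equation}
where $d$ is the number of coordinates in which $x$ and $x^*$ differ. Neither side changes when $x$ is negated, and the case $d=0$ is trivial. So assume $1\le d\le n/2$.

Each draw contributes a term in $\{-1,0,1\}$ to $\frac{m}{\binom n2}\big(F(x)-F(x^*)\big)$. By Observation~\ref{obs:basic}(b), this term is nonzero with probability $\rho=d(n-d)/\binom n2\ge d/n$. It therefore has variance at most $\rho$, and it lies within $2$ of its mean. Inequality~\eqref{eq:diff} fails only if the sum of the $m$ terms deviates from its mean by more than $\delta\rho m$. By Bernstein's inequality (Proposition~\ref{prop:bernstein}), this has probability at most $2e^{-\delta^2\rho m/3}\le2n^{-5d}$. There are at most $n^d$ partitions for each $d$, and $\sum_{d\ge1}2n^{-4d}\le4n^{-4}\le\frac1{2n}$.

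Now let $F(x)\le F(z)$. Applying~\eqref{eq:diff} and Observation~\ref{obs:basic}(b) to both partitions gives
\[
\fr(x)-\delta\big(\fr(x)+\OPT\big)\le\fr(z)+\delta\big(\fr(z)+\OPT\big).
\]
Since $\OPT\le\fr(z)$, we get $\fr(x)\le\frac{1+3\delta}{1-\delta}\fr(z)\le(1+5\delta)\fr(z)$.
\end{proof}

\subsection{The Greedy Sweep}\label{sec:sweep}

Let $k=\lceil1/\delta^2\rceil$. Cut $V$ into consecutive intervals $B_1,\dots,B_q$ of size $\lceil n/k\rceil$, the last possibly shorter. Then $q\le k$, and
\begin{equation}\label{eq:block}
|B_i|-1\le\delta^2n\qquad\text{for every }i .
\end{equation}
From each $B_i$, draw two uniformly random \emph{pivots} $s_i$ and $t_i$, with all $2q$ draws independent. The pivot $s_i$ stands for $B_i$ before the sweep reaches it, and $t_i$ stands for it afterwards.

\begin{tbox}
\textbf{Sweep}$(\sigma)$, for a guess $\sigma\in\{\pm1\}^q$.

\smallskip
For $j=1,\dots,q$ and each $v\in B_j$, compute
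\[
g_v=\sum_{i<j}|B_i|\,A_{vt_i}\,z_{t_i}+\sum_{i>j}|B_i|\,A_{vs_i}\,\sigma_i ,
\]
and set $z_v=1$ if $g_v\ge0$, and $z_v=-1$ otherwise. Return $z$.
\end{tbox}

\begin{lemma}\label{lem:sweep}
For the guess $\sigma_i=x^*_{s_i}$, the output satisfies $\fr(z)\le(1+\eps/2)\OPT$ with probability at least $1/2$.
\end{lemma}

Fix this guess. For $0\le v\le n$, let the \emph{hybrid} $y^{v}$ be the partition that agrees with $z$ on the vertices $u<v$ and with $x^*$ on the rest. So $y^0=x^*$ and $y^n=z$. Define
\[
h_v=(Ay^{v})_v,\qquad D=\{v: z_v\ne x^*_v\},\qquad L=\sum_{v\in D}|g_v-h_v| .
\]
Here $h_v$ is the quantity that $g_v$ estimates. The first of our two inequalities is deterministic.

\begin{lemma}\label{lem:hybrid}
We have $\fr(z)\le\OPT+L$ and $n|D|\le12\,\OPT+6L$.
\end{lemma}
\begin{proof}
If $v\notin D$, then $y^{v+1}=y^v$. If $v\in D$, then $y^{v+1}$ arises from $y^v$ by negating coordinate $v$, whose value was $-z_v$. By Observation~\ref{obs:basic}(a) and $z_vg_v\ge0$,
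\[
\fr(y^{v+1})-\fr(y^v)=-z_vh_v\le z_v(g_v-h_v)\le|g_v-h_v| .
\]
Hence every hybrid, including $z$, has frustration at most $\OPT+L$.

Some hybrid differs from $x^*$ in exactly $d=\lceil|D|/2\rceil$ coordinates. Since $n-d\ge\lfloor n/2\rfloor\ge n/3$, Observation~\ref{obs:basic}(b) gives $n|D|/6\le d(n-d)\le2\,\OPT+L$.
\end{proof}

The second inequality is a variance computation.

\begin{lemma}\label{lem:variance}
We have $\E L\le2\delta\,\OPT+3\delta n\,\E|D|$.
\end{lemma}
\begin{proof}
Fix $v\in B_j$ and write $y=y^v$. Put $\pi_i=t_i$ for $i<j$ and $\pi_i=s_i$ for $i>j$. Then $g_v=\sum_{i\ne j}|B_i|A_{v\pi_i}y_{\pi_i}$. Define
\[
X_i=|B_i|\,A_{v\pi_i}y_{\pi_i}-\sum_{u\in B_i}A_{vu}y_u\quad(i\ne j),
\qquad e_v=\sum_{i\ne j}X_i .
\]
The numbers $g_v-h_v$ and $e_v$ differ only by $\sum_{u\in B_j}A_{vu}y_u$, which has $|B_j|-1$ nonzero terms. By~\eqref{eq:block} and the AM--GM inequality,
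\begin{equation}\label{eq:amgm}
|g_v-h_v|\le\delta^2n+|e_v|\le2\delta n+\frac{e_v^2}{4\delta n}.
\end{equation}

Reveal the pivots in the order $s_1,\dots,s_q,t_1,\dots,t_q$. For each $i\ne j$, the restriction of $y$ to $B_i$ is determined before $\pi_i$ is revealed. Indeed, for $i>j$ it equals $x^*$ there. For $i<j$ it equals $z$ there, and by induction on $i$ the values of $z$ on $B_i$ depend only on $s_1,\dots,s_q,t_1,\dots,t_{i-1}$. So $X_i$ is determined once $\pi_i$ is revealed, and it has mean zero given the pivots revealed earlier. It follows that $\E[X_iX_{i'}]=0$ for $i\ne i'$.

Let $c_i$ be the number of $u\in B_i$ with $A_{vu}y_u\ne x^*_v$. Given the earlier pivots, the sign $A_{v\pi_i}y_{\pi_i}$ differs from $x_v^*$ with probability $c_i/|B_i|$. So $X_i$ has conditional variance
\[
4c_i(|B_i|-c_i)\le4c_i(|B_i|-1)\le4\delta^2n\,c_i ,
\]
where the first inequality holds because $c_i=0$ or $c_i\ge1$. If $u$ is counted by $c_i$, then either $x^*$ frustrates $\{u,v\}$ or $u\in D$. Hence $\sum_{i\ne j}c_i\le\Dis(v)+|D|$, and
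\[
\E e_v^2=\sum_{i\ne j}\E X_i^2\le4\delta^2n\big(\Dis(v)+\E|D|\big).
\]
Finally, sum~\eqref{eq:amgm} over $v\in D$, and extend the sum of the terms $e_v^2$ to all of $V$:
\[
\E L\le2\delta n\,\E|D|+\frac1{4\delta n}\sum_{v\in V}\E e_v^2
\le2\delta n\,\E|D|+\delta\big(2\,\OPT+n\,\E|D|\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sweep}]
Substituting Lemma~\ref{lem:hybrid} into Lemma~\ref{lem:variance} gives $\E L\le38\delta\,\OPT+18\delta\,\E L$. Since $L$ is bounded and $\delta\le1/200$, this yields $\E L\le50\delta\,\OPT=\eps\,\OPT/4$. By Markov's inequality, $L\le\eps\,\OPT/2$ with probability at least $1/2$. (If $\OPT=0$, then $L=0$ with probability $1$.) Lemma~\ref{lem:hybrid} completes the proof.
\end{proof}

\subsection{The Complete Algorithm: Proof of Theorem~\ref{thm:main}}\label{sec:together}

\begin{tbox}
\textbf{The partition algorithm.}
\begin{enumerate}
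\item Draw the $m$ edges that define $F$, and $R=\lceil\log_2(2n)\rceil$ independent sets of pivots.
\item Record the signs of these $m$ edges and of all edges incident to a pivot.
\item For each set of pivots and each $\sigma\in\{\pm1\}^q$, run \textbf{Sweep}$(\sigma)$. Return an output with the smallest value of $F$.
\end{enumerate}
\end{tbox}

\paragraph{Analysis of correctness.}
By Lemma~\ref{lem:sweep}, some output $z$ has $\fr(z)\le(1+\eps/2)\OPT$, except with probability $2^{-R}\le\frac1{2n}$. The returned partition $x$ has $F(x)\le F(z)$. By Lemma~\ref{lem:eval} and a union bound, with probability at least $1-1/n$,
\[
\fr(x)\le(1+\eps/40)(1+\eps/2)\,\OPT\le(1+\eps)\,\OPT .
\]

\paragraph{Analysis of space and time.}
Step~2 records at most $m+2qRn=O(n\log n/\eps^2)$ signs, and the list of these edges is fixed in Step~1. In a stream, we keep the list in a balanced search tree with fewer than $n^2$ keys, so each arriving edge costs $O(\log n)$ time. Step~3 keeps only the current guess, the current output and the best output so far. It performs at most $2^kR$ sweeps. Each takes $O(qn)$ time to run and $O(m)$ time to evaluate, for a total of $n\log^2n\cdot2^{O(1/\eps^2)}$. This proves Theorem~\ref{thm:main}.

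\paragraph{Recovering the bounds in~\eqref{eq:old}.}
Our space bound is within that of~\eqref{eq:old}, even when measured in bits. Our total time is $O(n^2\log n)+nK\log^2n$ with $K=2^{O(1/\eps^2)}$. Since $K\log n\le\log^2n+K^2$,
\[
nK\log^2n\le n\log^3n+K^2\,n\log n .
\]
The factor $K^2$ is at most $(1/\eps)^{O(\eps^{-4})}$ for $\eps\le1/2$, and it is $O(1)$ for $\eps>1/2$. Theorems~2 and~3 of~\cite{AADGW23} follow.

\appendix
\section{Standard Technical Tools}

\begin{proposition}[Bernstein's inequality; see~\cite{BLM13}]\label{prop:bernstein}
Let $Y_1,\dots,Y_m$ be independent random variables with $|Y_i-\E Y_i|\le b$ for every $i$ and $\sum_i\operatorname{Var}(Y_i)\le W$. Then, for every $\lambda>0$,
\[
\Pr\Big[\Big|\sum_i(Y_i-\E Y_i)\Big|>\lambda\Big]\le2\exp\Big(-\frac{\lambda^2}{2W+2b\lambda/3}\Big).
\]
\end{proposition}

Lemma~\ref{lem:eval} applies this with $b=2$, $W=\rho m$ and $\lambda=\delta\rho m$.

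\end{document}
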